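# Process-Oriented Relaxation Oscillations in Arbitrary Dimension and Open-Cell Calcium Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many ODE models from chemistry and physiology the fluxes differ by orders of magnitude, and switching changes which variables are fast as the state evolves. Relaxation oscillations in such models are usually established one model at a time, by blow-up. We prove a general theorem which allows any number of variables, time-scales, switches and independent small parameters. The singular cycle is a polygon in the space of exponents, and the hypotheses involve only exponents. We show that the Poincaré map converges in $C^1$ and compute its limiting derivative by linear algebra. This gives existence, local uniqueness, Floquet multipliers and the order of the period. A second theorem treats variables which are slow during the entire cycle. As an application, we prove that the three-dimensional open-cell model for intracellular calcium has stable relaxation oscillations in two regimes. In one the plasma membrane flux is arbitrarily weak, and in the other it empties the cell in each spike.

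**Key words.** relaxation oscillations, multiple time-scales, switching, singular perturbations, tropical geometry, intracellular calcium dynamics

**AMS subject classifications.** 34C26, 34E13, 34E15, 37N25, 92C37

## 1. Introduction

Biochemical models are assembled from fluxes such as mass-action rates, pumps and Hill functions, whose relative sizes vary enormously over state space. Geometric singular perturbation theory (GSPT) [5] together with blow-up [13] has given rigorous descriptions of oscillations in several such models; see e.g. [7, 10]. Jelbart, Pages, Kirk, Sneyd and Wechselberger [9] proposed a heuristic procedure for bringing a model into a form suited to these methods. They used it to prove the existence of a three-time-scale oscillation in a planar, closed-cell calcium model.

Two obstacles limit this approach. The small parameters must first be tied to a single one by a chosen scaling law. The resulting regimes must then be matched by blow-ups designed for the model at hand. The three-dimensional open-cell model was left open in [9]. In a later study of a related model [19], the matching problem is given as the main reason why no existence proof was obtained.

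Existing general results cover parts of the problem. For two fixed time-scales, relaxation oscillations in more than two dimensions are understood when the transitions are regular folds [15, 21], and for classes of entry–exit transitions [1, 8]. For many time-scales, there is a theory of nested slow manifolds [3] and an algorithm for finding them [12]. These results hold within a single scaling regime.

Tropical geometry, which replaces sums by maxima on logarithmic paper [22], suggests a global picture. Noel, Grigoriev, Vakulenko and Radulescu [16] applied it to reaction networks and singled out the transitions between regimes as a problem needing general methods. Following a proposal of Szmolyan (see [18]), Kristiansen and Sarantaris [11] developed the singular limit for planar polynomial systems. They left persistence for $\epsilon>0$ as a conjecture, and pointed to higher dimensions as a goal.

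Our aim is to solve the matching problem once, for a class of singular cycles in every dimension. Theorem 2.3 does this and identifies the linearised return map. It holds on an open set of exponents, so no relation between the small parameters has to be imposed. Theorem 2.4 adds variables, such as total calcium, which drift only over many cycles. To our knowledge, no earlier result gives uniqueness and stability for oscillations with state-dependent time-scales in this generality.

The logarithmic coordinates and the notion of balance come from the works just cited, and our singular arcs are an $n$-dimensional relative of the differential inclusion in [11]. We also use three classical ideas: contraction in a weighted maximum norm [4], saltation rules for piecewise-smooth flows [6], and averaging over a fast cycle [17]. The new step is to show that variations grow more slowly than every power of $1/\epsilon$, while each transition has symmetries which are exact up to a fixed power of $\epsilon$. These symmetries determine the derivative, so the inner problem at a transition never has to be solved.

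The manuscript is organised as follows. Section 2 presents the method and the general theorems. Section 3 introduces the open-cell model, Section 4 assigns its exponents, and Section 5 analyses it. Section 6 concludes. The general theorems are proved in Appendices A and B.

## 2. Outline of the method and general results

A *process term* is an expression built from positive constants, positive parameters $\nu_j$ and variables $x_1,\dots,x_n>0$ by sums, products and real powers. Quotients, and hence Hill functions, are included. We consider
$$
\dot x_i=x_i\,\big(p_i(x,\nu)-q_i(x,\nu)\big),\qquad i=1,\dots,n, \tag{2.1}
$$
where the relative gain $p_i$ and relative loss $q_i$ are process terms.

### 2.1. The singular limit

**Step (I): Assign exponents.** Write $\nu_j=\epsilon^{-b_j}$ and $x_i=\epsilon^{-u_i}$, and fix $b$. Each process term $\psi$ has a piecewise affine *exponent* $\hat\psi(u)$ and a polytope $\partial\psi(u)\subset\mathbb R^n$ of *kinetic orders*, defined recursively.

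| $\psi$ | $\hat\psi$ | $\partial\psi$ |
|---|---|---|
| constant | $0$ | $\{0\}$ |
| $\nu_j$ | $b_j$ | $\{0\}$ |
| $x_i$ | $u_i$ | the $i$-th unit vector |
| $\psi_1\psi_2$ | $\hat\psi_1+\hat\psi_2$ | $\partial\psi_1+\partial\psi_2$ |
| $\psi_1^r$ | $r\hat\psi_1$ | $r\,\partial\psi_1$ |
| $\psi_1+\psi_2$ | $\max(\hat\psi_1,\hat\psi_2)$ | that of the term with larger exponent; in a tie, the convex hull of both |

We also allow a difference $\psi_1-\psi_2$ if $\hat\psi_1>\hat\psi_2$ along the cycle under study. It has the exponent and polytope of $\psi_1$.

**Step (II): Sort the variables.** Put
$$
G_i=\hat p_i-\hat q_i,\quad \sigma_i=\operatorname{sgn}G_i,\quad R_i=\max(\hat p_i,\hat q_i),\quad R=\max\{R_i:G_i\ne0\},
$$
and $\partial G_i=\partial p_i-\partial q_i$, $\partial R_i=\partial(p_i+q_i)$. Variable $i$ is *balanced* if $G_i=0$, and a larger $R_i$ means a faster variable. Wherever some variable is unbalanced, the indices split into

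- the *slaved* variables $S=\{i:G_i=0,\ R_i\ge R\}$;
- the *drivers* $D=\{i:G_i\neq0,\ R_i=R\}$;
- the *frozen* variables $F=\{i:R_i<R\}$.

**Step (III): Construct a singular cycle.** A *singular arc* is an injective Lipschitz curve $u(s)$ such that, for almost every $s$,
$$
u_i'=0\ \text{ for } i\in F(u(s)),\qquad G_i(u(s))\,u_i'\ge0\ \text{ for all } i. \tag{2.2}
$$
One looks for a closed polygon made of singular arcs.

**Step (IV): Check regularity and compute the monodromy.** This step is described next.

### 2.2. Regular singular cycles

Suppose that a compact set $\mathcal A_i$ of row vectors is given for each $i$ in an index set $I$. Form the $I\times I$ matrix with entries
$$
\bar A_{ii}=\max_{a\in\mathcal A_i}a_i,\qquad \bar A_{im}=\max_{a\in\mathcal A_i}|a_m|\quad(m\neq i).
$$
The rows are *stable on $I$* if all eigenvalues of $\bar A$ have negative real part, or if $I=\emptyset$. Since the off-diagonal entries are non-negative, this is equivalent to $\bar Aw<0$ for some vector $w>0$. It is also equivalent to $\bar A^Tw'<0$ for some $w'>0$ [2, Chapter 6].

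A *shear* at a point is a linear change of coordinates which adds, to each slaved $u_i$, a combination of coordinates $u_m$ with $R_m<R_i$ there. Rows transform as linear forms.

Let $\Gamma$ be a simple closed oriented polygon with vertices $Q_1,\dots,Q_N$, such that some variable is unbalanced at each of its points. Edges are open, and consecutive edges may be collinear. We impose four conditions.

**(A1) Edges.** Along each edge, with direction $v$:

- The sets $S,D,F$ are constant. Moreover $v_i=0$ on $F$, $\sigma_iv_i>0$ on $D$, and $R_i>R$ on $S$.
- The polytopes $\partial G_i$ for $i\in S$ are single constant vectors. If $|D|>1$, so are the $\partial R_i$ for $i\in D$.
- For some $k\in D$, the rows
$$
a^i=\partial G_i\quad(i\in S),\qquad a^i=\sigma_i(\partial R_i-\partial R_k)\quad(i\in D\setminus\{k\})
$$
are stable on $I=(S\cup D)\setminus\{k\}$, after a shear valid along the edge.

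**(A2) Vertices.** Each vertex is a switch or a fold.

- It is a *switch* if, after a shear, the rows $\partial G_i$ ($i\in S$) are stable on $S$.
- It is a *fold* if the following hold. The incoming edge has the same sets $S$ and $D$ as the vertex. Some $j\in S$ satisfies $R<R_j$, and $R_j<R_i$ for all other $i\in S$. After a shear, the incoming direction has $v_j\ne0$, and the rows $\partial G_i$ ($i\in S$) become stable on $S$ when the entry $a_j$ of each is replaced by $-\operatorname{sgn}(v_j)\sigma_ka_k$, with $k$ ranging over $D$.

**(A3) No branching.** Every singular arc starting at a vertex initially runs along the outgoing edge.

For the last condition, associate to an edge the space $T=\{\xi:a^i\cdot\xi=0,\ i\in I\}$. By (A1), $\mathbb R^n=T\oplus\mathbb R^I$. Let $\pi$ be the projection onto $T$ along $\mathbb R^I$; shears do not affect it.

Associate to a vertex $Q$ the space $L(Q)$ of vectors $\ell$ with the following property. For each $r\ge R(Q)$, the number $a\cdot\ell$ is the same for all $a\in\bigcup_{R_i(Q)=r}\partial R_i(Q)$. We write $\partial R\cdot\ell$ for this number when $r=R(Q)$.

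Fix a point $u^0$ on an edge, let $k$ be as in (A1), and put $\Sigma=\{\xi:\xi_k=0\}$. *Transport* a vector of $\Sigma$ once around $\Gamma$, from $u^0$ to $u^0$, by two rules:

- on an edge, apply $\pi$;
- at a vertex $Q$, add a multiple of the incoming direction so as to obtain a vector $\ell\in L(Q)$.

**(A4) Transversality.** Every $\xi\in\Sigma$ can be transported around $\Gamma$.

Let $A\xi$ be the projection of the final vector onto $\Sigma$ along the direction of the edge. The proof will show that $A$ is linear and independent of any choices.

**Definition 2.1.** A polygon satisfying (A1)–(A4) is a *regular singular cycle*, and $A$ is its *singular monodromy*.

*Remark 2.2.* Suppose that an edge has at most two drivers and that its slaved variables have distinct rates. Order $I$ by decreasing rate. Gaussian elimination is then a shear which makes $(a^i_m)$ triangular. So the stability in (A1) holds whenever the leading principal minors alternate in sign, starting with a negative one. This is the usual attractivity condition for nested slow manifolds [3, 12].

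If some edge has no frozen variable, place $u^0$ on it. Then $\pi\Sigma=0$, so (A4) is automatic and $A=0$.

### 2.3. Existence and uniqueness of the relaxation oscillations

We now give the parameters the values $\nu_j=\epsilon^{-b'_j}$, with $b'$ near $b$. This includes arbitrary order one prefactors, and it lets the parameters vary independently. Orbits are viewed in the coordinates $u$. Let $\Pi$ be the first return map to a small disc about $u^0$ in $u^0+\Sigma$.

**Theorem 2.3.** *Let $\Gamma$ be a regular singular cycle of (2.1).*

1. *As $(\epsilon,b',u)\to(0,b,u^0)$, the return $\Pi(u)$ is eventually defined, the orbit from $u$ to $\Pi(u)$ converges to $\Gamma$, and*
$$
\Pi(u)\to u^0,\qquad D\Pi(u)\to A .
$$
2. *Suppose that $1$ is not an eigenvalue of $A$. There are $\delta,\varrho,\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$ and $|b'-b|<\varrho$, the map $\Pi$ has exactly one fixed point within distance $\delta$ of $u^0$. As $(\epsilon,b')\to(0,b)$, the corresponding periodic orbit $\Gamma_\epsilon$ converges to $\Gamma$, its non-trivial Floquet multipliers converge to the eigenvalues of $A$, and its period $\mathcal T$ satisfies*
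$$
\frac{\log\mathcal T}{\log(1/\epsilon)}\to\max_\Gamma(-R). \tag{2.3}
$$
3. *If $A$ has spectral radius less than $1$, then for $\varrho$ and $\epsilon_0$ small, $\Gamma_\epsilon$ is asymptotically stable and is the only periodic orbit contained in a fixed neighbourhood of $\Gamma$.*

A variable which is frozen on all of $\Gamma$ gives $A$ the eigenvalue $1$. Let $\mathcal F$ be the set of such variables. We allow their equations to be multiplied by a further parameter $\mu\in(0,1]$. The factor $\mu$ may also multiply $\psi_2$ in any sum $\psi_1+\psi_2$ with $\hat\psi_2<\hat\psi_1$ along $\Gamma$. Exponents are computed at $\mu=1$. We assume that gain and loss per cycle have the same order.

**(A5)** For each $i\in\mathcal F$, the functions $\hat p_i-R$ and $\hat q_i-R$ have the same maximum on $\Gamma$. They attain it only at vertices $Q_i^+$ and $Q_i^-$ respectively, and $\partial p_i(Q_i^+)$ and $\partial q_i(Q_i^-)$ are single vectors.

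If $\ell^\pm\in L(Q_i^\pm)$ are the vectors obtained in transporting $\xi$, put
$$
\chi_i(\xi)=(\partial p_i-\partial R)\cdot\ell^+-(\partial q_i-\partial R)\cdot\ell^- .
$$
We have $(A\xi)_i=\xi_i$ for $i\in\mathcal F$. Let $A'$ be the diagonal block of $A$ for the other coordinates, and assume that its spectral radius is less than $1$. For $m\in\mathcal F$ there is then a unique fixed vector $\xi^m$ of $A$ whose $\mathcal F$-part is the $m$-th unit vector. Put $M_{im}=\chi_i(\xi^m)$.

**Theorem 2.4.** *Let $\Gamma$ be a regular singular cycle satisfying (A5). Suppose that $A'$ has spectral radius less than $1$ and that the rows of $M$ are stable on $\mathcal F$. There are $\delta,\varrho,\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, $|b'-b|<\varrho$ and all $\mu\in(0,1]$, the map $\Pi$ has exactly one fixed point within distance $\delta$ of $u^0$. The corresponding periodic orbit is asymptotically stable. It converges to $\Gamma$ and satisfies (2.3), uniformly in $\mu$.*

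## 3. The model

We consider the open-cell model of [20] in the form used in [9], with the plasma membrane fluxes given in [19]. The variables are the gating variable $h$, the cytosolic calcium $c$ and the total calcium $c_t$:
$$
\begin{aligned}
\tau_h(c)\,\dot h&=h_\infty(c)-h,\\
\dot c&=J_{\rm IPR}+J^-_{\rm SERCA}-J^+_{\rm SERCA}+\mu(J_{\rm in}-J_{\rm out}),\\
\dot c_t&=\mu(J_{\rm in}-J_{\rm out}).
\end{aligned} \tag{3.1}
$$
The gating functions are
$$
\tau_h=\frac{\tau_{\max}K_\tau^4}{K_\tau^4+c^4},\qquad h_\infty=\frac{K_h^4}{K_h^4+c^4},\qquad m_\alpha=\frac{c^4}{K_c^4+c^4}.
$$
With $\beta=\phi_pm_\alpha h$ and $\alpha=\phi_{pdown}(1-m_\alpha h_\infty)$, the fluxes are
$$
J_{\rm IPR}=\frac{\gamma k_{\rm IPR}\,\beta\,\big(c_t-(1+1/\gamma)c\big)}{\beta+k_\beta(\beta+\alpha)},\qquad
J^+_{\rm SERCA}=\frac{V_sc^2}{K_s^2+c^2},\qquad
J^-_{\rm SERCA}=\frac{V_sK\gamma^2(c_t-c)^2}{K_s^2+c^2},
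$$
$$
J_{\rm in}=\alpha_0+\frac{\alpha_1K_e^4}{K_e^4+\gamma^4(c_t-c)^4},\qquad
J_{\rm out}=\frac{V_{pm}c^2}{K_{pm}^2+c^2}.
$$
All quantities are dimensionless, and $\gamma,k_\beta,\phi_p,\phi_{pdown}$ are fixed positive constants. The closed-cell model of [9] is the case $\mu=0$.

## 4. Deriving a singular perturbation problem

We study two regimes. The table lists the orders of the parameters, with $0<a<2/15$ fixed. In both regimes $K_c\sim1$ and $K_\tau,K_h\sim\epsilon$.

| Regime | $\tau_{\max}$ | $k_{\rm IPR}$ | $V_s$ | $K$ | $K_s$ | $V_{pm}$ | $K_{pm}$ | $\alpha_0,\alpha_1$ | $K_e$ | $\mu$ |
|---|---|---|---|---|---|---|---|---|---|---|
| almost closed | $\epsilon^{-4}$ | $1$ | $\epsilon^{2+3a}$ | $\epsilon^{2+2a}$ | $1$ | $\epsilon^{2+9a}$ | $1$ | $\epsilon^{4+6a}$ | $\epsilon^{-a}$ | $(0,1]$ |
| open | $\epsilon^{-18}$ | $\epsilon^{-2}$ | $\epsilon^{2}$ | $\epsilon^{27}$ | $\epsilon^2$ | $\epsilon^{-10}$ | $\epsilon^{-5}$ | $\epsilon^{4}$ | $\epsilon^{-11}$ | $1$ |

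*Remark 4.1.* The small parameter of [9] is our $\epsilon^2$, and the closed-cell scaling chosen there is the boundary case $a=0$ of the first row. At the value $\epsilon=0.05$ used there, taking $a=1/20$ changes two order one prefactors by factors below $1.6$. The second row is chosen for simple arithmetic and is not fitted to data.

Write $u=(H,C,\Theta)$ for the exponents of $(h,c,c_t)$. On the cycles below we have $H<0$ and $C<\Theta$, and $m_\alpha h_\infty$ has negative exponent. Hence all differences in the fluxes are allowed. Near the almost closed cycle, step (I) gives
$$
\begin{aligned}
\hat p_h&=-4-H,&\hat q_h&=\max(4C,-4),\\
\hat p_c&=\max(H+3C+\Theta,\ -4-5a-C+2\Theta),&\hat q_c&=-2-3a+C,\\
\hat p_t&=-4-6a-\Theta,&\hat q_t&=-2-9a+2C-\Theta .
\end{aligned} \tag{4.1}
$$
In the $c$-equation, $J_{\rm in}$ has strictly smaller exponent than $J^-_{\rm SERCA}$, and $J_{\rm out}$ than $J^+_{\rm SERCA}$. So $\mu$ enters as Theorem 2.4 requires.

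Near the open cycle, step (I) gives
$$
\begin{aligned}
\hat p_h&=-18-H,&\hat q_h&=\max(4C-14,-18),\\
\hat p_c&=\max\big(2+H+\Theta+\min(4C,0),-4\big)-C,&\hat q_c&=\max\big(2C,\min(2+2C,-2)\big)-C,\\
\hat p_t&=-4-\Theta,&\hat q_t&=2C-\Theta .
\end{aligned} \tag{4.2}
$$

## 5. Multiple time-scale analysis

When checking (A3) we measure $(H,C,\Theta)$ from the vertex in question. We repeatedly use that a Lipschitz function $W$ with $W(0)=0$ and $WW'\le0$ almost everywhere vanishes identically.

### 5.1. The almost closed cell

Let $\Gamma_1$ be the following polygon in the plane $\Theta=0$. The listed sets follow by substitution in (4.1), using $a<2/15$. Unlisted variables are frozen, so $\mathcal F=\{c_t\}$.

| Vertex | $(H,C)$ | $S;D$ at vertex | outgoing $v$ | $S;D$ on edge | $\ell$ |
|---|---|---|---|---|---|
| $Q_1$ | $(-a,-1-a)$ | $c;\ h$ | $(0,1,0)$ | $\emptyset;\ c$ | $(-3,1,1)$ |
| $Q_2$ | $(-a,-a)$ | $\emptyset;\ h,c$ | $(-1,0,0)$ | $\emptyset;\ h$ | $(-3,-2,1)$ |
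| $Q_3$ | $(-4+4a,-a)$ | $h;\ c$ | $(4,-1,0)$ | $h;\ c$ | $(8,-2,1)$ |
| $Q_4$ | $(-\frac43+4a,-\frac23-a)$ | $h;\ c$ | $(1,-1,0)$ | $\emptyset;\ h,c$ | $(0,0,1)$ |
| $Q_5$ | $(-1+3a,-1)$ | $\emptyset;\ h,c$ | $(1,-1,0)$ | $\emptyset;\ h,c$ | $(0,0,1)$ |
| $Q_6$ | $(-1+4a,-1-a)$ | $c;\ h$ | $(1,0,0)$ | $c;\ h$ | $(-1,1,1)$ |

The vertex $Q_5$ is included because $h_\infty$ and $\tau_h$ switch there, so that $\partial p_h=\{-1\}\times[-4,4]\times\{0\}$.

*Condition (A1).* On the edges leaving $Q_1$ and $Q_2$ we have $I=\emptyset$. On the others $I$ has one element, and the diagonal entry is negative:

- after $Q_3$, $a^h=(-1,-4,0)$;
- after $Q_4$ and $Q_5$, with $k=h$, $a^c=(-1,-1,0)$;
- after $Q_6$, $a^c=(0,-2,2)$.

*Condition (A2).* The same rows show that $Q_3,Q_4,Q_6$ are switches, and $S=\emptyset$ at $Q_2$ and $Q_5$. At $Q_1$, use the shear $y=C+(H-\Theta)/4$. Then $G_c=2|y|+(H+3\Theta)/2$, and every row of $\partial G_c$ has $H$-entry $1/2$. The incoming direction has $y$-component $1/4$, so $Q_1$ is a fold.

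*Condition (A3).* The coordinate $\Theta$ is constant on singular arcs near $\Gamma_1$.

- At $Q_1$, $H$ is non-decreasing, so $G_c>0$ off the vertex. Then $c$ is the only driver, and it increases.
- At $Q_2$, $C$ is non-decreasing and $H$ is non-increasing. Hence $R_h-R_c=C-H>0$ off the vertex, and $c$ is frozen.
- At $Q_3$, take $W=G_h=-H-4C$. Where $W\neq0$, only $h$ moves, and it moves so as to reduce $|W|$. Hence $W\equiv0$.
- At $Q_4$ and $Q_5$, take $W=\hat p_h-R_c=-H-C$, and note that $C$ is non-increasing. Where $W>0$, $c$ is frozen and $H'\ge0$. Where $W<0$, either $h$ is frozen or $G_h<0$, so $H'\le0$. Hence $W\equiv0$.
- At $Q_6$, $G_c=-2C$, so $CC'\le0$ and $C\equiv0$.

In the last three cases the arc lies on a line, and a driver fixes its direction.

*Condition (A4).* The spaces $L(Q)$ are defined by
$$
\begin{aligned}
&Q_1:\ \ell_H+3\ell_C+\ell_\Theta=2\ell_\Theta-\ell_C=\ell_C, &&Q_2:\ \ell_H+3\ell_C+\ell_\Theta=4\ell_C,\\
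&Q_3:\ -\ell_H=4\ell_C, &&Q_4,Q_5:\ \ell_H=\ell_C=0,\\
&Q_6:\ -\ell_H=\ell_C=\ell_\Theta .
\end{aligned}
$$
Take $u^0$ between $Q_6$ and $Q_1$, so that $\Sigma=\{\xi_H=0\}$. The first projection sends $\xi$ to $\xi_\Theta(0,1,1)$. The last column of the table gives the transport of $(0,1,1)$. Indeed, each entry lies in $L(Q)$ and in the space $T$ of the next edge, and consecutive entries differ by a multiple of the direction between them. Thus $A\xi=\xi_\Theta(0,1,1)$ and $A'=0$.

*Condition (A5).* The minimum of $R$ is $-4+a$, attained only at $Q_1$. So $\hat p_t-R$ has maximum $-7a$, attained only there.

Where $c$ is not slaved we have $R\ge\hat q_c$. This gives $\hat q_t-R\le C-6a\le-7a$, with equality throughout exactly at $Q_3$. Where $c$ is slaved, $\hat q_t-R\le-12a$. Hence (A5) holds, and
$$
M=(1,0,-1)\cdot(-3,1,1)-(0,1,-1)\cdot(8,-2,1)=-1 .
$$

### 5.2. The open cell

Let $\Gamma_2$ be the following polygon. The listed sets follow from (4.2).

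| Vertex | $(H,C,\Theta)$ | $S;D$ at vertex | outgoing $v$ | $S;D$ on edge |
|---|---|---|---|---|
| $Q_1$ | $(-4,-3,10)$ | $c;\ h,c_t$ | $(0,1,0)$ | $\emptyset;\ c$ |
| $Q_2$ | $(-4,4,10)$ | $c;\ h$ | $(-2,-1,0)$ | $c;\ h$ |
| $Q_3$ | $(-8,2,10)$ | $c;\ h,c_t$ | $(0,-1,-2)$ | $c;\ c_t$ |
| $Q_4$ | $(-8,0,6)$ | $c;\ c_t$ | $(0,-1,0)$ | $\emptyset;\ c$ |
| $Q_5$ | $(-8,-3,6)$ | $c;\ h,c_t$ | $(1,0,1)$ | $c;\ h,c_t$ |

The five edges are release, inactivation, extrusion, the end of the spike, and simultaneous recovery and refilling.

*Conditions (A1) and (A4).* After $Q_1$ and $Q_4$ we have $I=\emptyset$. After $Q_2$ and $Q_3$ the only row is $a^c=(1,-2,1)$. After $Q_5$, with $k=h$, the rows are $a^c=(0,-2,0)$ and $a^t=(1,0,-1)$. All of these are stable. The last edge has no frozen variable, so $A=0$ by Remark 2.2.

*Condition (A2).* At $Q_2,Q_3,Q_5$ the $C$-entry of $\partial G_c$ is $-2$, so these are switches. The other two vertices are folds.

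- At $Q_1$, the shear $y=C+(H+\Theta)/4$ gives $G_c=2|y|+(H+\Theta)/2$ and $v_y>0$. The replaced entry is $-1/2$ for both drivers.
- At $Q_4$, we have $G_c=H+\Theta-2|C|$, $v_C<0$ and $\sigma_t=-1$. The replaced entry is $-1$.

*Condition (A3).* By monotonicity of the drivers, $G_c>0$ off $Q_1$ and $G_c<0$ off $Q_4$. In both cases $c$ becomes the only driver.

At the other vertices, only $c$ moves where $G_c\neq0$, and it reduces $|G_c|$. Hence $G_c\equiv0$, which settles $Q_2$. At $Q_3$ it follows that $R_t-R_h=-H-2\Theta$. This is positive off the vertex, so $h$ is frozen. At $Q_5$ take $W=R_h-R_t=\Theta-H$. Only the faster driver moves, and it reduces $|W|$, so $W\equiv0$.

Finally, the minimum of $R$ on $\Gamma_2$ is $-14$.

### 5.3. Relaxation oscillations in the open-cell model

Theorem 2.4 applied to $\Gamma_1$ and Theorem 2.3 applied to $\Gamma_2$ give the following.

**Theorem 5.1.** *Consider (3.1) with parameters of the orders in Section 4 and arbitrary fixed positive prefactors. There is $\epsilon_0>0$ such that the following hold for $0<\epsilon<\epsilon_0$.*

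1. *In the almost closed regime, for every $\mu\in(0,1]$, there is a locally unique, asymptotically stable relaxation cycle which converges to $\Gamma_1$. On it, $c$ ranges from $\epsilon^{1+a+o(1)}$ to $\epsilon^{a+o(1)}$, and $c_t=\epsilon^{o(1)}$. The period is $\epsilon^{-4+a+o(1)}$, uniformly in $\mu$.*
2. *In the open regime, exactly one periodic orbit lies in a fixed neighbourhood of $\Gamma_2$. It converges to $\Gamma_2$, and its non-trivial multipliers tend to zero. The period is $\epsilon^{-14+o(1)}$, and total calcium falls by a factor $\epsilon^{4+o(1)}$ in each spike.*

*Existence, uniqueness and stability persist for all exponents in a neighbourhood of those listed.*

## 6. Discussion and Conclusion

For a regular singular cycle, the matching between regimes reduces to computations with exponents and kinetic orders. The cycle also records which processes control each phase. In the almost closed cell, for example, the transported vectors show that influx per cycle scales like $c_t^{-3}$ and efflux per cycle like $c_t^{-2}$. This difference stabilises the total calcium.

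The hypotheses are sufficient but not necessary, and we do not estimate $\epsilon_0$. They exclude canards, delayed Hopf bifurcations and oscillating fast subsystems, and we make no claim about the broad spikes of [19]. They also exclude points at which every variable is balanced, where the prefactors matter. The boundary scaling $a=0$ has such a point and is not covered by Theorem 5.1. Finally, the results depend on the choice of coordinates: a quantity conserved by fast reversible processes should be taken as a variable, as was done with $c_t$.

## Appendix A. Proof of Theorem 2.3

Put $\lambda=\log(1/\epsilon)$ and $z=\log x=\lambda u$. Then $\dot z=f(z)$ with $f_i=p_i-q_i$. Gradients and $J=Df$ are taken in $z$, and balls are measured in $u$. The matrix $D\Pi$ is the same in both coordinates.

Fix any sequence $(\epsilon,b')\to(0,b)$, with arbitrary $\mu\in(0,1]$ if it is present, and a corresponding sequence of orbits. Limits refer to this sequence, and assertions hold sufficiently far along it. It suffices to prove each limit along a subsequence. In the appendices, $c$ and $\gamma$ denote small positive constants and $C$ a large one. They do not vary along the sequence, but may change from line to line.

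### A.1. Local structure

**Lemma A.1.** *Let $\psi$ be a process term and $u^*\in\Gamma$. Uniformly on a small ball about $u^*$,*
$$
\lambda^{-1}\log\psi=\hat\psi(u)+o(1),\qquad \operatorname{dist}\big(\nabla\log\psi,\partial\psi(u^*)\big)=O(\epsilon^c).
$$

*Proof.* Use induction on the expression. Products and powers are immediate. For sums and differences,
$$
\nabla\log(\psi_1\pm\psi_2)=\frac{\psi_1\nabla\log\psi_1\pm\psi_2\nabla\log\psi_2}{\psi_1\pm\psi_2}.
$$
For a sum this is a convex combination. If $\hat\psi_2(u^*)<\hat\psi_1(u^*)$, then $\psi_2\le\epsilon^c\psi_1$ on a small ball, with or without a factor $\mu$. ∎

Put $\rho_i=p_i+q_i$, $g_i=\log(p_i/q_i)$ and $d_i=\frac12\rho_i(1-\tanh^2(g_i/2))$. Then
$$
f_i=\rho_i\tanh(g_i/2),\qquad \nabla f_i=d_i\nabla g_i+f_i\nabla\log\rho_i,\qquad 2d_i\le\rho_i\le2d_i+|f_i|. \tag{A.1}
$$
On a small ball about $u^*$, let $S,D,F$ be the sets at $u^*$, and put $\varphi=\sum_{k\in D}|f_k|$. The drivers are strictly monotone there. We have $\rho_k\le2|f_k|$ on $D$ and $\rho_i\le\epsilon^c\varphi$ on $F$. Hence
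$$
(J\xi)_i=\begin{cases}d_i\nabla g_i\cdot\xi+O(|f||\xi|),&i\in S,\\ O(\varphi|\xi|),&i\in D,\\ O(\epsilon^c\varphi|\xi|),&i\in F.\end{cases} \tag{A.2}
$$

An *$\eta$-variation* along an orbit is an absolutely continuous $\xi(t)$ such that, for some bounded measurable $\kappa(t)$,
$$
\dot\xi=J\xi+\kappa f+e,\qquad |e_i|\le\eta\,(\rho_i+|f|). \tag{A.3}
$$
A solution of $\dot\xi=J\xi$ is a *true variation*. Let $\|\xi\|_t$ be the distance from $\xi(t)$ to the line $\mathbb Rf(z(t))$. Since $\dot f=Jf$, adding $\theta(t)f$ to $\xi$ only adds $\dot\theta$ to $\kappa$. So in estimating $\|\xi\|$ we may assume that $\kappa=0$, and that $|\xi|=\|\xi\|$ initially.

A shear adds multiples of slower $f_m$ to a slaved $f_i$. Put the positive terms into $p_i$ and the negative terms into $q_i$. They have strictly smaller exponent, so the exponents and polytopes are unaffected apart from the change of coordinates. In (A.3), $\eta$ changes by a constant factor. We may therefore work in sheared coordinates in each local argument.

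**Lemma A.2.** *Suppose that*
$$
\dot X_i=\Omega_i\Big(\sum_{m\in I}a_{im}X_m+O(|X_{I^c}|+\eta)+o(|X|)\Big)+O\big(\omega\,(|X|+\eta)\big),
$$
*where $\omega(t),\Omega_i(t)\ge0$ and $\Omega_i=0$ for $i\notin I$. Suppose also that $a_{ii}w_i+\sum_{m\ne i}|a_{im}|w_m\le-\gamma$ for all $i\in I$ and all $t$, with a fixed $w>0$. Then*
$$
|X(t_2)|\le C\,(|X(t_1)|+\eta)\exp\Big(C\int_{t_1}^{t_2}\omega\,dt\Big).
$$

*Proof.* Let $N$ be the maximum of $|X_i|/w_i$ for $i\in I$, of $B|X_i|$ for $i\notin I$, and of $B\eta$, where $B$ is a large constant. If $i\in I$ attains the maximum, the term multiplying $\Omega_i$ has the sign opposite to $X_i$. Hence $\dot N\le C\omega N$ almost everywhere. ∎

### A.2. Passage through a switch

The proof of the next lemma uses a weighted sum of imbalances, in the spirit of the Lyapunov functions for compartmental systems in [14].

**Lemma A.3.** *Let $u^*$ be a switch or a point of an edge. Every piece of orbit in a small ball about $u^*$, and every $\eta$-variation along it, satisfy*
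$$
\int_{t_1}^{t_2}|f|\,dt\le C|z(t_2)-z(t_1)|,\qquad \|\xi\|_{t_2}\le Ce^{C|z(t_2)-z(t_1)|}\big(\|\xi\|_{t_1}+\eta\big). \tag{A.4}
$$
*If $\kappa=0$, the second bound also holds with $|\xi|$ in place of $\|\xi\|$.*

*Proof.* In both cases the rows $\partial G_i$ are stable on $S$. Take $w'>0$ with $\bar A^Tw'<0$, and put $W=\sum_{i\in S}w_i'|g_i|$. Since $f_i$ and $g_i$ have the same sign, Lemma A.1 gives
$$
\dot W\le\sum_{m\in S}\big((\bar A^Tw')_m+o(1)\big)|f_m|+C\varphi
$$
almost everywhere. Therefore
$$
\gamma\int_{t_1}^{t_2}|f|\,dt\le W(t_1)-W(t_2)+C\int_{t_1}^{t_2}\varphi\,dt. \tag{A.5}
$$
The function $W$ is uniformly Lipschitz in $z$ and the drivers are monotone, so the first bound follows. For the second, use (A.1)–(A.3) and Lemma A.2 with $I=S$, $\Omega_i=d_i$ and $\omega=|f|$. ∎

### A.3. Passage along an edge

The orbit *follows* an arc if it converges to it uniformly after an increasing reparametrisation. On each edge we normalise $v$ by $|v_k|=1$. We write $t(P)$ for the time at which the orbit crosses the hyperplane $u_k=P_k$ near a point $P$ of the edge.

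**Lemma A.4.** *Let $P$ precede $P'$ on an edge, and suppose that $u(t_0)\to P$. Then the orbit follows $[P,P']$. At $t_1=t(P')$ the following hold, with $c$ depending on $P$ and $P'$.*

1. $f/|f_k|=v+O(\epsilon^c)$.
2. *Every $\eta$-variation satisfies $\|\xi\|_{t_1}\le\epsilon^{-o(1)}(\|\xi\|_{t_0}+\eta)$.*
3. *Every true variation satisfies $\|\xi-\pi\xi(t_0)\|_{t_1}\le\epsilon^c|\xi(t_0)|$.*

*Proof.* Work in a thin convex neighbourhood of $[P,P']$. Use $s=\sigma_k(z_k-z_k(t_0))$ as time, so that $z'=V:=f/|f_k|$ and $0\le s\le s_1=O(\lambda)$.

*Tracking.* Put $y_i=g_i$ for $i\in S$, and $y_i=\sigma_i\log|f_i/(v_if_k)|$ for $i\in D\setminus\{k\}$. Then $\nabla y_i=a^i+O(\epsilon^c)$ and $y_i=o(\lambda)$ at $t_0$. Also $a^i\cdot v=0$, because the corresponding function $G_i$ or $R_i-R_k$ vanishes along the edge.

The matrix $(a^i_m)_{i,m\in I}$ is invertible. So there is $z^0\in z(t_0)+\mathbb R^I$, at distance $o(\lambda)$ from $z(t_0)$, such that $Y=z-z^0-sv$ satisfies
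$$
y_i=a^i\cdot Y+O(\lambda\epsilon^c),\qquad Y_k=0,\qquad Y_F=O(\lambda\epsilon^c).
$$
Moreover,
$$
Y_i'=\frac{\rho_i}{|f_k|}\tanh\frac{y_i}2-v_i\quad(i\in S),\qquad Y_i'=v_i(e^{\sigma_iy_i}-1)\quad(i\in D\setminus\{k\}),
$$
with $\rho_i/|f_k|\ge\epsilon^{-c}$ on $S$. Take $w>0$ with $\bar Aw<0$, and let $N=\max_I|Y_i|/w_i$. If $N\ge\epsilon^{c/2}$ and $i$ attains the maximum, then $y_i$ has the sign opposite to $Y_i$ and $|y_i|\ge\gamma N$. Hence $N'\le-\gamma\min(1,N)$ whenever $N\ge\epsilon^{c/2}$.

It follows that $Y=o(\lambda)$, so the orbit stays in the neighbourhood and follows the segment. For each small $\delta>0$ we also obtain $c_\delta>0$ such that $y_i=O(\epsilon^{c_\delta})$ for $s\ge\delta\lambda/2$.

*Direction.* For $s\ge\delta\lambda/2$, (A.1) gives
$$
\nabla V_i=\Omega_i\big(a^i+O(\epsilon^{c_\delta})\big)\ \ (i\in I),\qquad \nabla V_k=0,\qquad \nabla V_i=O(\epsilon^c)\ \ (i\in F). \tag{A.6}
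$$
Here $\Omega_i=d_i/|f_k|\ge\epsilon^{-c}$ on $S$, and $\Omega_i=|v_i|$ on $D\setminus\{k\}$.

We already have $V_i=v_i+O(\epsilon^{c_\delta})$ for $i\notin S$. Since $V'=DV\,V$, (A.6) shows that $\max_S|V_i-v_i|/w_i$ decays exponentially, at rate at least $\gamma\epsilon^{-c}$, until it is $O(\epsilon^{c_\delta})$. It starts below $\epsilon^{-C}$. Thus $V=v+O(\epsilon^{c_\delta})$ for $s\ge\delta\lambda$, which proves part 1.

*Growth.* Take $\kappa=0$. For $s\le\delta\lambda$, Lemma A.3 gives $|\xi|\le C\epsilon^{-C\delta}(|\xi(t_0)|+\eta)$, with $C$ independent of $\delta$.

For $s\ge\delta\lambda$, put $X=\xi-(\xi_k/f_k)f$. It satisfies $X'=DV\,X$, up to a forcing which is $O(\eta\Omega_i)$ in the rows of $I$ and $O(\eta)$ in the others. Apply Lemma A.2 with $\omega=1/\lambda$ and with $\lambda\eta$ in place of $\eta$. This gives
$$
|X|\le C\epsilon^{-C\delta}\big(|\xi(t_0)|+\lambda\eta\big).
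$$
As $\delta$ is arbitrary, part 2 follows.

*Projection.* Let $\xi$ be a true variation with $|\xi(t_0)|\le1$, and take $\delta$ small. The frozen rows are $O(\epsilon^c)$ for all $s$, with $c$ independent of $\delta$. Hence $X_F=\xi_F(t_0)+O(\epsilon^{c/2})$. Since $X_k=0$,
$$
\pi X=\pi\xi(t_0)-\sigma_k\xi_k(t_0)v+O(\epsilon^{c/2}).
$$
By (A.6), the remainder $Z=X-\pi X\in\mathbb R^I$ satisfies
$$
Z_i'=\Omega_i\big(a^i\cdot Z+O(\epsilon^{c_\delta}(1+|Z|))\big).
$$
The $\Omega_i$ are bounded below, so $|Z(s_1)|\le C\epsilon^{-C\delta}e^{-\gamma(s_1-\delta\lambda)}+O(\epsilon^{c_\delta})$. For small $\delta$ this is bounded by a positive power of $\epsilon$. Together with part 1, this proves part 3. ∎

### A.4. Passage through a fold

At a fold we use the jumping variable as a clock.

**Lemma A.5.** *Let $Q$ be a fold. Suppose that at some time the orbit lies in a small ball about $Q$ and $f/|f_k|\to v$, where $v$ is the incoming direction. Then (A.4) holds on every later piece of orbit up to the first exit from the ball.*

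*Proof.* Apply the shear, and reverse the signs of coordinates so that $v_j>0$ and $f_k>0$ for all $k\in D$. Put $S'=S\setminus\{j\}$. By (A2) and Lemma A.1 there are positive weights, with $w_j=1$, such that for all $k\in D$ and $i\in S'$,
$$
\partial_kg_j\ge\sum_{m\in S'}|\partial_mg_j|w_m+\gamma,\qquad
-w_i\,\partial_ig_i\ge|\partial_kg_i|+\sum_{m\in S'\setminus\{i\}}|\partial_mg_i|w_m+\gamma. \tag{A.7}
$$

*An invariant cone.* Let $\Phi=\varphi+Bf_j$. Choose $B$ so large that $|\partial_jg_i|\le\gamma B/2$ and $|v_i|<w_iBv_j$ on $S'$. Then choose $\beta>0$ sufficiently small. The inequalities
$$
f_j>\beta\varphi,\qquad |f_i|<w_i\Phi\quad(i\in S') \tag{A.8}
$$
hold initially. As long as they hold weakly, we have $|f|\le Cf_j\le C\rho_j$. It follows that $|\dot\Phi|\le C\rho_j\Phi$, and by (A.1) that $\rho_j=o(d_i)$ for $i\in S'$.

Suppose that $|f_i|=w_i\Phi$. Then $\dot f=Jf$, (A.2) and (A.7) give
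$$
\tfrac{d}{dt}|f_i|\le-\tfrac\gamma4d_i\Phi+C\rho_j\Phi<w_i\dot\Phi .
$$
Suppose instead that $f_j=\beta\varphi$. Then $|f|\le C\varphi=o(d_j)$ and $|\dot\varphi|\le C\varphi^2$. Since $\Phi=(1+B\beta)\varphi$ and $B\beta$ is small, (A.7) gives
$$
\dot f_j\ge\tfrac\gamma2d_j\varphi-C\varphi^2>\beta\dot\varphi .
$$
So (A.8) persists. In particular $|f|\le C\dot z_j$, which is the first bound in (A.4).

*Variations.* Take $\kappa=0$, and put
$$
\theta=\xi_j/f_j,\qquad Y=\xi-\theta f,\qquad \zeta=\varphi\theta,\qquad X=(\zeta,Y_{S'},\xi_{D\cup F}).
$$
By (A.8), $|X|\le C|\xi|$. We have $Y_j=0$, and $Y_m=\xi_m-\zeta f_m/\varphi$ for $m\notin S$. Hence $\|\xi\|\le|Y|\le C|X|$.

Now use $J\xi=JY+\theta Jf$, $\dot\theta=((JY)_j+e_j)/f_j$, $\dot Y=JY+e-\dot\theta f$ and $|\dot\varphi|\le C\varphi|f|$. With (A.2) these give
$$
\begin{aligned}
\dot\xi_m&=O\big(|f|(|X|+\eta)\big),&&m\notin S,\\
\dot\zeta&=\frac{\varphi d_j}{f_j}\big(\nabla g_j\cdot Y+O(\eta)\big)+O\big(|f|(|X|+\eta)\big),\\
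\dot Y_i&=d_i\big(\nabla g_i\cdot Y+O(\eta)+o(|X|)\big),&&i\in S'.
\end{aligned}
$$
In the last line we used $|\dot\theta f_i|\le C\rho_j(|X|+\eta)$ and $\rho_j=o(d_i)$. For $i\in S$,
$$
\nabla g_i\cdot Y=-\Big(\sum_{k\in D}\frac{f_k}{\varphi}\,\partial_kg_i\Big)\zeta+\sum_{m\in S'}\partial_mg_i\,Y_m+O(|\xi_{D\cup F}|)+o(|X|).
$$
The numbers $f_k/\varphi$ are positive and sum to $1$. So (A.7) is the hypothesis of Lemma A.2 for the block $(\zeta,Y_{S'})$. That lemma, with $\omega=|f|$, gives the second bound in (A.4). ∎

### A.5. Following the cycle

**Lemma A.6.** *Let $[P,P']$ be an arc of $\Gamma$, possibly a full circuit, with endpoints on edges. Suppose that $u(t_0)\to P$. Then the orbit follows the arc. With $t_1=t(P')$, every $\eta$-variation and every process term $\psi$ satisfy*
$$
\|\xi\|_{t_1}\le\epsilon^{-o(1)}\big(\|\xi\|_{t_0}+\eta\big), \tag{A.9}
$$
$$
\lambda^{-1}\log\int_{t_0}^{t_1}\psi\,dt\to\max_{[P,P']}(\hat\psi-R). \tag{A.10}
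$$

*Proof.* By Lemma A.4 and a diagonal argument, the orbit follows the first edge up to a time $t^*$ with $u(t^*)\to Q$, the next vertex. If $Q$ is a fold, Lemma A.4(1) supplies the hypothesis of Lemma A.5. So (A.4) holds in a small ball about $Q$ in either case.

The orbit leaves this ball in finite time, because for fixed $\epsilon$ the speed of a driver is bounded below there. Parametrise the piece from $t^*$ to the exit by arclength in $u$. By (A.4), these curves are uniformly bi-Lipschitz. A subsequence therefore converges to an injective Lipschitz arc starting at $Q$.

Near any point of this arc, each variable unbalanced at that point moves in the direction $\sigma_i$ along the orbits. Each variable frozen at that point moves at most $\epsilon^c$ times as fast as a driver. Hence the limit satisfies (2.2). By (A3) it starts along the outgoing edge, and Lemma A.4 applies again. Induction over the vertices proves the first assertion.

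For (A.9), cut the arc at distance $\delta$ on both sides of each vertex. Each edge piece contributes a factor $\epsilon^{-o(1)}$, by Lemma A.4. Each vertex piece contributes $C\epsilon^{-C\delta}$, by (A.4). Now let $\delta\to0$.

For (A.10), note that $R$ is lower semicontinuous, so the maximum exists. In the $\delta$-ball about a point $u^*$ of the arc we have
$$
\lambda^{-1}\log(\psi/\varphi)=(\hat\psi-R)(u^*)+O(\delta)+o(1),\qquad \int\varphi\,dt\le C\lambda .
$$
A finite cover gives the upper bound. For the lower bound it suffices that $\int\varphi\,dt\ge1$ during the passage through the ball. On an edge this holds because the drivers move. At a fold it holds because the incoming edge has the same drivers. At a switch it follows from (A.5) with $t_1=t^*$, since $W(t^*)=o(\lambda)$. ∎

### A.6. Symmetries at a vertex

**Lemma A.7.** *Let $Q$ be a vertex and $\ell\in L(Q)$. Along every orbit in a small ball about $Q$, the constant $\ell$ is an $\epsilon^c$-variation. Its coefficient $\kappa$ is uniformly bounded, and equals $-\partial R\cdot\ell$ except at times when $\varphi\le\epsilon^c|f|$.*

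*Proof.* For $i\notin F$, let $\kappa_i$ be the value of $a\cdot\ell$ on $\partial R_i(Q)$. By Lemma A.1,
$$
(J\ell)_i=\kappa_if_i+O(\epsilon^c\rho_i).
$$
Decrease $c$ so that $\rho_m\le\epsilon^{3c}\rho_i$ whenever $i\notin F$ and $R_m(Q)<R_i(Q)$.

At each time, consider the indices $i\notin F$ with $|f_i|\ge\epsilon^c\rho_i$. The drivers are among them. Choose one with the largest $R_i(Q)$, and put $\kappa=-\kappa_i$. The residual in a row $m\notin F$ is $(\kappa_i-\kappa_m)f_m+O(\epsilon^c\rho_m)$. There are three cases.

- If $R_m(Q)>R_i(Q)$, then $|f_m|<\epsilon^c\rho_m$.
- If $R_m(Q)=R_i(Q)$, then $\kappa_m=\kappa_i$.
- If $R_m(Q)<R_i(Q)$, then $|f_m|\le\epsilon^{3c}\rho_i\le\epsilon^{2c}|f|$.

The residual in a frozen row is $O(\epsilon^c|f|)$. So (A.3) holds with $\eta=O(\epsilon^c)$. Finally, if $R_i(Q)>R(Q)$, the third case applies to every driver, which gives the last assertion. ∎

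### A.7. Proof of Theorem 2.3

Let $u(0)\to u^0$ within the section. By Lemma A.6 the orbit follows $\Gamma$ and returns transversally, and $\Pi(u(0))\to u^0$.

Let $\xi$ be the true variation with a fixed initial value in $\Sigma$. We claim that at every later point $P$ of an edge,
$$
\|\xi-\bar\xi\|_{t(P)}\le\epsilon^c\quad\text{for some } c=c(P)>0, \tag{A.11}
$$
where $\bar\xi$ is the transported vector on that edge. On the first edge this is Lemma A.4(3).

Suppose that (A.11) holds on the edge entering $Q$, and let $\ell\in L(Q)$ be the transported vector at $Q$. Fix points $P^-$ before and $P^+$ after $Q$, inside the ball of Lemma A.7. The difference $\bar\xi-\ell$ is a multiple of the incoming direction, so Lemma A.4(1) gives $\|\xi-\ell\|\le\epsilon^c$ at $t(P^-)$. By Lemma A.7, $\xi-\ell$ is an $\epsilon^c$-variation. Thus (A.9) gives, with a smaller $c$,
$$
\|\xi-\ell\|_{t(P^\pm)}\le\epsilon^c. \tag{A.12}
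$$
Subtract a constant multiple of $f$ from $\xi$, so that $|\xi-\ell|\le\epsilon^c$ at $t(P^+)$. The result is again a true variation, and Lemma A.4(3) gives (A.11) beyond $P^+$ with $\bar\xi=\pi\ell$. Since $P^+$ may be taken arbitrarily close to $Q$, the claim follows.

The vector $D\Pi\,\xi(0)$ is the projection of the final $\xi$ onto $\Sigma$ along $f$. By (A.11) and Lemma A.4(1), it converges to $A\xi(0)$. This proves part 1. It also shows that $A$ is linear and independent of choices.

For part 2, consider the map
$$
u\mapsto u-(A-\mathrm{Id})^{-1}(\Pi(u)-u).
$$
By part 1, it has Lipschitz constant at most $1/2$ on the $\delta$-ball about $u^0$ when $\delta,\varrho,\epsilon_0$ are small. After decreasing $\varrho$ and $\epsilon_0$, it maps this ball into itself. Its unique fixed point lies within $C|\Pi(u^0)-u^0|$ of $u^0$, and so tends to $u^0$. The remaining assertions follow from part 1 and from (A.10) with $\psi=1$.

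For part 3, $\Pi$ is a contraction of a fixed small ball in a norm adapted to $A$. Suppose that a sequence of other periodic orbits lay in shrinking neighbourhoods of $\Gamma$. Since drivers are strictly monotone, none of them is contained in the small ball about a vertex. So a subsequence has points converging to a point of an edge. By Lemma A.6 these orbits enter the ball on which $\Pi$ contracts, which is a contradiction. ∎

## Appendix B. Proof of Theorem 2.4

For a process term $\psi$, let $\mathcal I_\psi$ be the integral of $\psi$ over one return, regarded as a function of the initial value of $z$ in the section.

**Lemma B.1.** *Suppose that $\hat\psi-R$ attains its maximum $m_*$ on $\Gamma$ only at a vertex $Q$, and that $\partial\psi(Q)$ is a single vector. Let $\ell\in L(Q)$ be the transport of $\xi^0\in\Sigma$. Then, as $(\epsilon,b',u)\to(0,b,u^0)$,*
$$
D(\log\mathcal I_\psi)\,\xi^0\to(\partial\psi-\partial R)\cdot\ell .
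$$

*Proof.* For an $\eta$-variation along an arc $[P,P']$ as in Lemma A.6, put
$$
\Lambda(\xi)=\int_{t_0}^{t_1}(\nabla\psi\cdot\xi+\kappa\psi)\,dt,\qquad m'=\max_{[P,P']}(\hat\psi-R).
$$
We first show that
$$
|\Lambda(\xi)|\le\epsilon^{-m'-o(1)}\big(|\xi(t_0)|+|\xi(t_1)|+\eta\big). \tag{B.1}
$$
For $\delta>0$, adjoin a variable with $z_0(t_0)=0$ and $\dot z_0=f_0:=\epsilon^{m'+\delta}\psi$, taking $p_0=2f_0$ and $q_0=f_0$. It is frozen along the arc and does not affect the other variables. So (A1)–(A3) hold along the arc for the extended system, and therefore so does (A.9).

Extend $\xi$ by
$$
\xi_0(t)=\epsilon^{m'+\delta}\int_{t_0}^t(\nabla\psi\cdot\xi+\kappa\psi)\,dt .
$$
The extension is an $\eta$-variation. By (A.9) there is a number $\theta$ such that, at $t_1$,
$$
|\xi-\theta f|+|\xi_0-\theta f_0|\le\epsilon^{-o(1)}\big(|\xi(t_0)|+\eta\big).
$$
Since $f_0\le|f|$ and $\delta$ is arbitrary, (B.1) follows.

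Now let $\tilde\xi$ be the true variation with initial value $\xi^0$, and let $\mathcal T$ be the return time. Put $\xi=\tilde\xi+\theta(t)f$, where $\theta$ is piecewise linear with $\theta(0)=0$ and $\theta(\mathcal T)=D\mathcal T\,\xi^0$. Then $\kappa=\dot\theta$ and $\xi(\mathcal T)=D\Pi\,\xi^0$. Over the full circuit,
$$
\Lambda(\xi)=\int_0^{\mathcal T}\nabla\psi\cdot\tilde\xi\,dt+\big[\theta\psi\big]_0^{\mathcal T}=D\mathcal I_\psi\,\xi^0 .
$$
Take $P^\pm$ at a small distance $\delta$ from $Q$. By (A.12) we can choose $\theta$ so that $|\xi-\ell|\le\epsilon^c$ at $t(P^\pm)$.

By (A.10), $\mathcal I_\psi=\epsilon^{-m_*+o(1)}$. On the two arcs outside $[P^-,P^+]$ we have $m'<m_*$. So by (A.10) and (B.1), they contribute $o(\mathcal I_\psi)$ to both $\mathcal I_\psi$ and $\Lambda(\xi)$. On $[P^-,P^+]$, (B.1) and Lemma A.7 give $\Lambda(\xi-\ell)=o(\mathcal I_\psi)$.

It remains to evaluate $\Lambda(\ell)$ on $[P^-,P^+]$. Its integrand is always $O(\psi)$. It equals $\psi\,\big((\partial\psi-\partial R)\cdot\ell+o(1)\big)$ except when $\varphi\le\epsilon^c|f|$. The integral of $\psi$ over these exceptional times is at most
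$$
\epsilon^c\max(\psi/\varphi)\int|f|\,dt\le\epsilon^{c-m_*-C\delta-o(1)} .
$$
Here $c$ is the constant of Lemma A.7, which does not depend on $\delta$. For small $\delta$ the bound is $o(\mathcal I_\psi)$, and the lemma follows. ∎

*Proof of Theorem 2.4.* For $i\in\mathcal F$, one return changes $z_i$ by $\mu(\mathcal I_{p_i}-\mathcal I_{q_i})$. The fixed points of $\Pi$ are therefore the zeros of the map $\Psi$ with components
$$
\Psi_i(u)=\Pi_i(u)-u_i\quad(i\notin\mathcal F,\ i\ne k),\qquad \Psi_i(u)=\lambda^{-1}\log\frac{\mathcal I_{p_i}}{\mathcal I_{q_i}}\quad(i\in\mathcal F).
$$
All limits above hold for arbitrary sequences of $\mu$, and hence uniformly in $\mu$.

By Theorem 2.3(1), (A5) and (A.10), $\Psi(u^0)\to0$. By Theorem 2.3(1) and Lemma B.1, $D\Psi$ converges to the linear map $\Psi_*$ with components $(A\xi-\xi)_i$ and $\chi_i(\xi)$. A vector in the kernel of $\Psi_*$ is fixed by $A$ and satisfies $M\xi_{\mathcal F}=0$, so it vanishes. The contraction argument of Section A.7, applied to $u\mapsto u-\Psi_*^{-1}\Psi(u)$, now gives existence, uniqueness, convergence and (2.3).

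It remains to prove stability. At the fixed point $D\Pi\to A$. Hence $D\Pi$ has an invariant subspace converging to the span of the vectors $\xi^m$, and its other eigenvalues converge to those of $A'$. Use $\xi_{\mathcal F}$ as coordinates on this subspace. Since $\mathcal I_{p_i}=\mathcal I_{q_i}$ at the fixed point, Lemma B.1 gives
$$
(D\Pi\,\xi)_i=\xi_i+\mu\,\mathcal I_{p_i}\,\big((M+o(1))\xi_{\mathcal F}\big)_i,\qquad i\in\mathcal F .
$$
The factors $\mu\mathcal I_{p_i}$ are positive. They tend to zero by (A.10), because $i$ is frozen on $\Gamma$. As the rows of $M$ are stable, this map is a strict contraction in the corresponding norm $\max_i|\xi_i|/w_i$. All non-trivial Floquet multipliers therefore lie inside the unit circle. ∎
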